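\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\BR}{\mathbb{R}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cH}{\mathcal{H}}

\title{Mass-structure and the inducibility of binary trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The inducibility of a rooted binary tree $B$ is the largest limiting proportion of leaf sets that induce $B$ in a large binary tree. Czabarka, Sz\'ekely and Wagner asked whether it can be irrational. We exhibit an eight-leaf tree with inducibility $7(5\sqrt5-11)/4$, and trees whose inducibilities have arbitrarily large algebraic degree. For the smallest tree whose inducibility was unknown, which has five leaves, we obtain an exact variational formula and the value $0.2471550\ldots$. Both proofs are phrased in terms of Forman's interval partition trees, in which depth is measured by mass. We also prove the conjecture of Czabarka, Sz\'ekely and Wagner that, for all $n\ge k$, the even tree with $n$ leaves contains the most copies of the even tree with $k$ leaves.
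\end{abstract}
\maketitle

\section{Introduction}

We study three problems about how often a small binary tree can occur in a large one: whether the maximal frequency can be irrational, what it is in the first unknown case, and which trees attain the maximum for balanced patterns.

\begin{definition}
A \emph{binary tree} is a finite, rooted, unordered tree in which every vertex has two children or none. We write $|T|$ for the number of leaves of $T$, and $(S,T)$ for the tree whose root has branches $S$ and $T$. A set of leaves \emph{induces} the binary tree obtained from the subtree joining them, rooted at their last common ancestor, by suppressing vertices with one child. A \emph{copy} of $B$ is a set of leaves that induces $B$. If $|B|=k$, the \emph{inducibility} of $B$ is
\[
 I(B):=\lim_{n\to\infty}\ \max_{|T|=n}\ \frac{\#\{\text{copies of $B$ in $T$}\}}{\binom nk}.
\]
Averaging over the deletion of a leaf shows that the maximum is non-increasing in $n\ge k$, so the limit exists.
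\end{definition}

Czabarka, Sz\'ekely and Wagner \cite{CSW} introduced this analogue of the inducibility of graphs \cite{PG} and applied it to crossings in random tanglegrams. It was extended to trees of higher degree in \cite{CDSW,DWfurther}. Brosch and Puges \cite{BP} developed flag algebras for binary trees and used them to compute upper bounds for small $B$.

\begin{definition}
Let $F_1=E_1$ be the tree with one leaf. For $n\ge2$, the \emph{caterpillar} and the \emph{even tree} with $n$ leaves are
\[
 F_n:=(F_1,F_{n-1})\qquad\text{and}\qquad E_n:=(E_{\lceil n/2\rceil},E_{\lfloor n/2\rfloor}).
\]
We call $D_{a,b}:=(F_a,F_b)$ a \emph{double caterpillar}, and we set $A_5:=(E_1,E_4)$.
\end{definition}

The inducibilities of caterpillars and even trees were found in \cite{CSW}, and they are rational. This covers every tree with at most five leaves except $A_5$. That paper left the following problems.
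\begin{enumerate}
 \item[(a)] Is there a binary tree with irrational inducibility?
 \item[(b)] What is $I(A_5)$?
 \item[(c)] Does $E_n$ contain the most copies of $E_k$ among binary trees with $n$ leaves, for all $n\ge k$? This was conjectured to be so.
\end{enumerate}
Problems (a) and (c) are listed as open in \cite{BP}, and we know of no later solution. We begin with (a).

\begin{theorem}\label{thm:double}
Let $2\le a\le b$ with $b\ge4$. Put $\lambda:=\binom{a+b}{a}$ if $a<b$, and $\lambda:=\frac12\binom{a+b}{a}$ if $a=b$. Then
\[
 I(D_{a,b})=\lambda\max_{0\le x\le1}\big(x^a(1-x)^b+x^b(1-x)^a\big).
\]
\end{theorem}

The excluded trees $D_{2,2}$, $D_{2,3}$ and $D_{3,3}$ are even trees, so all double caterpillars are now accounted for. Some small cases with rational values may overlap with the computations in \cite{BP}. The same one-variable maximum gives the inducibility of complete bipartite graphs \cite{BS}.

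\begin{theorem}\label{thm:irrational}
\begin{enumerate}
 \item[(i)] $I(D_{2,6})=\frac74(5\sqrt5-11)$.
 \item[(ii)] For every prime $p\ge5$, the number $I(D_{2,p+2})$ is algebraic of degree at least $(p-1)/4$.
\end{enumerate}
\end{theorem}

For problem (b), Dossou-Olory and Wagner \cite{DWsmall} proved that $0.24707\ldots\le I(A_5)\le0.24745\ldots$. Semidefinite programming \cite{BP} lowers the upper bound to about $0.24716$.

\begin{theorem}\label{thm:A5}
We have
\begin{equation}\label{eq:A5}
 I(A_5)=\sup\left\{\frac{(1-s_0)^4(13+77s_0)}{56}
 +\sum_{i=1}^N\Big(30s_i\ell_i^2(1-s_{i-1})^2+\tfrac{15}7\ell_i^4-2\ell_i^5\Big)\right\},
\end{equation}
where the supremum is over $N\ge0$ and $\frac17\ge s_0>\dots>s_N=0$, and $\ell_i:=s_{i-1}-s_i$. Moreover,
\[
 0.24715502<I(A_5)<0.24715508 .
\]
\end{theorem}

We do not have a closed form for this number, and we do not decide whether it is rational. Our last theorem settles (c).

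\begin{theorem}\label{thm:even}
For all $n\ge k\ge1$, no binary tree with $n$ leaves contains more copies of $E_k$ than $E_n$ does.
\end{theorem}

We phrase our optimizations in the framework of Forman \cite{Forman}. The law of a sample from a weighted tree depends only on how its mass is divided at branch points. One may therefore place each branch point at depth one minus the mass descending from it, which gives an \emph{interval partition tree}. A path in such a tree is a \emph{string of beads}, in the language of Pitman and Winkel \cite{PW}: each subtree hanging from the path occupies an interval whose length is its mass.

In these coordinates the frequency of $A_5$ is a sum over branch points weighted by their depths, and it pays to split unevenly only at depths below $1/7$. This reduces problem (b) to the choice of one interval partition, which is \eqref{eq:A5}. For double caterpillars we show that a single branch point is best. Theorem \ref{thm:even} rests on an exchange of subtrees, and mass enters only through an estimate obtained by doubling the weights of leaves.

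Section \ref{sec:IP} expresses inducibility through interval partition trees and carries out the two optimizations. Section \ref{sec:key} contains two propositions on even trees, each of which feeds the other in an induction. The theorems are deduced in Section \ref{sec:proofs}, and Section \ref{sec:comp} collects remarks and questions.

\section{Sampling from interval partition trees}\label{sec:IP}

We take the following notions from \cite{Forman}, which builds on \cite{FHP}.

\begin{definition}
Let $\T$ be a complete, separable, bounded $\BR$-tree with a root and a Borel probability measure $\mu$. The \emph{fringe subtree} at $v\in\T$ consists of the points whose path to the root contains $v$. Let $m_v$ be its mass. We call $\T$ an \emph{interval partition tree} (\emph{IP tree}) if it is spanned by the root and the support of $\mu$, and every branch point or support point $v$ lies at distance
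\[
 s_v:=1-m_v
\]
from the root.

Given i.i.d.\ samples $z_1,z_2,\dots$ from $\mu$, let $\cH_n$ consist of the sets $\{i\le n: z_i$ lies in the fringe subtree at $v\}$ for $v\in\T$, together with the singletons and the empty set. This is a \emph{hierarchy} on $[n]:=\{1,\dots,n\}$: it contains $[n]$, the singletons and the empty set, and any two members are nested or disjoint. Its non-empty members, ordered by inclusion, form a rooted tree with $n$ leaves, its \emph{shape}. For a binary tree $B$ with $k$ leaves, let
\[
 t(B,\T):=\Pr(\cH_k\text{ has shape }B).
\]
\end{definition}

The sequence $(\cH_n)$ is consistent under restriction. Each $\cH_n$ is exchangeable, and its restrictions to disjoint sets are independent. Conversely, by \cite[Theorem 3(ii)]{Forman}, every random sequence of hierarchies with these properties has the law of the sequence sampled from an IP tree, which is unique up to isomorphism.

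A binary tree with positive masses on its leaves, summing to one, becomes an IP tree when each vertex $v$ is placed at depth $s_v$. We call such an IP tree \emph{finite}.

\begin{proposition}\label{prop:IP}
$I(B)$ is the maximum of $t(B,\T)$ over all IP trees, and it is the supremum over finite IP trees.
\end{proposition}

\begin{proof}
Sample $\cH_n$ from $\T$ and refine its shape to a binary tree. Refinement destroys no copy of the binary tree $B$, so the expected number of copies is at least $\binom nk t(B,\T)$. Hence $t(B,\T)\le I(B)$.

Now give uniform masses to the leaves of an $n$-leaf tree with the most copies of $B$, and call the result $\T_n$. The chance of a repetition among $k$ samples tends to zero, so $t(B,\T_n)\to I(B)$. Along a subsequence, the law of $\cH_j$ under $\T_n$ converges for every $j$. The limit retains consistency, exchangeability and independence. By the theorem quoted above it comes from an IP tree $\T$, and $t(B,\T)=I(B)$.
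\end{proof}

\subsection{Double caterpillars}

Fix $a,b,\lambda$ as in Theorem \ref{thm:double}, and put $k:=a+b$ and
\begin{equation}\label{eq:M}
 M:=\max_{0\le x\le1}\big(x^a(1-x)^b+x^b(1-x)^a\big)=\max_{r>0}\frac{r^a+r^b}{(1+r)^k}.
\end{equation}

\begin{proposition}\label{prop:double}
Every finite IP tree satisfies $t(D_{a,b},\T)\le\lambda M$.
\end{proposition}

The reason is that copies of $D_{a,b}$ inside a branch displace the caterpillars that are needed for copies straddling the root. To quantify this, let
\[
 K_0:=\sum_{i=2}^{\min(a,b-2)}\binom ai\binom bi .
\]
This counts the sets of $b$ leaves of $D_{a,b}$ with at least two leaves in each branch. None of them induces a caterpillar. Put $K:=K_0$ if $a<b$, and $K:=K_0/2$ if $a=b$. Since $b\ge4$, we have $K\ge1$.

\begin{lemma}\label{lem:psi}
The function $\psi(r):=((1+r)^k-1)/r^a$ is non-increasing on $(0,r_0]$, where $r_0:=K^{-1/a}$.
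\end{lemma}

\begin{proof}
\emph{Case 1: $a\ge3$.} Let $Z$ be binomial with parameters $k$ and $x=r/(1+r)$. The inequality $\psi'(r)\le0$ is equivalent to $\mathbb EZ\le a\Pr(Z\ge1)$. By Cauchy--Schwarz,
\[
 \Pr(Z\ge1)\ge\frac{(\mathbb EZ)^2}{\mathbb EZ^2}=\frac{\mathbb EZ}{1+(k-1)x}.
\]
So $\psi'(r)\le0$ when $(k-1)x\le a-1$, that is, when $r\le(a-1)/b$. It remains to show that $K\ge(b/(a-1))^a$.

If $b\le a+1$, then $K\ge\frac12\binom a2\binom b2\ge9$, while $((a+1)/(a-1))^a$ decreases in $a$ and equals $8$ at $a=3$. If $b\ge a+2$, then $K=\binom ka-1-ab$ by Vandermonde's identity. Expanding in powers of $b$ gives
\[
 \binom ka=\prod_{i=1}^a\Big(1+\frac bi\Big)\ge1+b^2+\frac{b^a}{a!},
\]
so $K\ge b^a/a!$. Finally $a!\le((a+1)/2)^a\le(a-1)^a$.

\emph{Case 2: $a=2$.} Here $K=\binom b2$ and
\[
 \frac{r^2\psi'(r)}k=-1+\sum_{j=2}^{b+1}\frac{j-1}{j+1}\binom{b+1}jr^j .
\]
It suffices to show that the sum is at most $1$ at $r=r_0$. It equals $0.986\ldots$ for $b=4$ and $0.919\ldots$ for $b=5$. Let $b\ge6$ and $u_j:=\binom{b+1}jr_0^j$. Then $u_2=(b+1)/(b-1)\le7/5$, and for $j\ge2$,
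\[
 u_{j+1}\le\frac{(b-1)r_0}{j+1}u_j\le\frac{\sqrt2}{j+1}u_j .
\]
So the sum is at most
\[
 \frac75\sum_{j\ge2}\frac{(j-1)2^{j/2}}{(j+1)!}
 =\frac75\Big(1+\sqrt2-(\sqrt2-1)e^{\sqrt2}\Big)=0.994\ldots.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:double}]
Write $G(\T):=t(D_{a,b},\T)/\lambda$ and $f_j(\T):=t(F_j,\T)$. Given that $\cH_k$ has shape $D_{a,b}$, the labels in $[b]$ occupy a uniformly random set of $b$ of its leaves. Therefore every IP tree satisfies
\begin{equation}\label{eq:displace}
 f_b(\T)\le1-\frac{K_0}{\binom ka}t(D_{a,b},\T)=1-KG(\T).
\end{equation}

We prove $G(\T)\le M$ by induction on the number of leaves. With one leaf, $G(\T)=0$. Otherwise let the branches at the root have masses $x\le y$, and let $\T_1,\T_2$ be these branches rescaled to unit mass. Conditioning on how the samples are divided between them gives
\[
 G(\T)=x^kG(\T_1)+y^kG(\T_2)+x^ay^bf_a(\T_1)f_b(\T_2)+x^by^af_b(\T_1)f_a(\T_2).
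\]
Put $r:=x/y\le1$. Using $f_a\le1$ and \eqref{eq:displace},
\[
 (1+r)^kG(\T)\le r^a+r^b+r^b(r^a-K)G(\T_1)+(1-Kr^a)G(\T_2).
\]
The coefficient of $G(\T_1)$ is non-positive. If $r\ge r_0$, so is that of $G(\T_2)$, and \eqref{eq:M} gives $G(\T)\le M$. If $r<r_0$, we use $G(\T_2)\le M$. It then suffices to show
\[
 r^a+r^b+(1-Kr^a)M\le M(1+r)^k,
\]
or equivalently $M\psi(r)-r^{b-a}\ge1-KM$. This holds at $r=r_0$ by \eqref{eq:M}, and hence for $r<r_0$ by Lemma \ref{lem:psi}.
\end{proof}

\subsection{Strings of beads and the tree $A_5$}

Let $\T$ be a finite IP tree, and let $x_v,y_v$ be the masses of the two branches at an internal vertex $v$. Five samples have shape $A_5$ exactly when, for some $v$, two fall in each branch at $v$ and the fifth falls elsewhere. Such a $v$ is unique. The chance of falling elsewhere is the depth of $v$, so
\begin{equation}\label{eq:depth}
 t(A_5,\T)=30\sum_vx_v^2y_v^2s_v .
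\end{equation}
Define
\begin{gather*}
 U(m):=\frac{m^4}{14}-\frac{m^5}{15},\qquad W(s):=\frac{(1-s)^4(13+77s)}{1680},\\
 g(u,s):=U(s-u)+u(s-u)^2(1-s)^2 .
\end{gather*}

\begin{proposition}\label{prop:beads}
$I(A_5)$ is the supremum of $30\big(W(s_0)+\sum_{i=1}^Ng(s_i,s_{i-1})\big)$ over $N\ge0$ and $\frac17\ge s_0>\dots>s_N=0$.
\end{proposition}

\begin{proof}
If $x+y=m$, then $x^4+y^4=m^4-4m^2xy+2x^2y^2$ and $x^5+y^5=m^5-5m^3xy+5mx^2y^2$. These give the identity
\begin{equation}\label{eq:identity}
 U(x)+U(y)+x^2y^2(1-m)=U(m)+\tfrac13xy(x-y)^2\big(m-\tfrac67\big).
\end{equation}
Also $xy(x-y)^2=xy(m^2-4xy)\le m^4/16$, with equality when $xy=m^2/8$. So for fixed $m\ge6/7$, the maximum of \eqref{eq:identity} is
\begin{equation}\label{eq:W}
 U(m)+\tfrac1{48}m^4\big(m-\tfrac67\big)=W(1-m).
\end{equation}

\emph{Upper bound.} Let $\Sigma_v$ be the part of the sum $\sum_wx_w^2y_w^2s_w$ that comes from the fringe subtree at $v$. Since $U\ge0$ on $[0,1]$, induction from the leaves using \eqref{eq:identity} shows that $\Sigma_v\le U(m_v)$ whenever $m_v\le6/7$.

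The vertices of mass greater than $6/7$ form a path from the root. Number them $v_0,\dots,v_N$ starting from the deepest, so that their depths satisfy $\frac17>s_0>\dots>s_N=0$. For $i\ge1$, the bead hanging from $v_i$ has mass $s_{i-1}-s_i<1/7$, and the other branch has mass $1-s_{i-1}$. Thus $v_i$ and its bead together contribute at most $g(s_i,s_{i-1})$. The vertex $v_0$ either is a leaf or has two children of mass at most $6/7$. In both cases $\Sigma_{v_0}\le W(s_0)$, by \eqref{eq:W}. Now apply \eqref{eq:depth} and Proposition \ref{prop:IP}.

\emph{Lower bound.} Suppose the fringe subtree at $v$ is the complete binary tree $E_{2^h}$ with equal masses on its leaves. Then \eqref{eq:identity} gives $\Sigma_v=U(m_v)-2^hU(2^{-h}m_v)$, which tends to $U(m_v)$ as $h\to\infty$. Given $(s_i)$, build a path with these depths, and split the mass $m=1-s_0$ at its end so that $xy=m^2/8$. Use such complete trees for the two final branches and for all the beads. As $h\to\infty$, \eqref{eq:depth} tends to the stated value.
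\end{proof}

Next we show that a geometric string of beads is very nearly optimal. Put $r_*:=(\sqrt3-1)/2$ and $\alpha:=2/\sqrt3-1$, and define
\begin{align*}
 h_0(r)&:=\alpha(1+r+r^2)-r(1-r)=\tfrac2{\sqrt3}(r-r_*)^2,\\
 h_1(r)&:=\beta(1+r+r^2+r^3)+2r(1-r)-\tfrac1{14}(1-r)^3,\\
 h_2(r)&:=\gamma(1+r+r^2+r^3+r^4)-r(1-r)+\tfrac1{15}(1-r)^4,
\end{align*}
where $\beta$ and $\gamma$ are determined by $h_1(r_*)=h_2(r_*)=0$. Numerically,
\begin{gather*}
 \alpha=0.154700538\ldots,\qquad\beta=-0.287856662\ldots,\qquad\gamma=0.141214477\ldots,\\
 h_1'(r_*)=0.00774\ldots,\qquad h_2'(r_*)=-0.00685\ldots.
\end{gather*}
Let $\Phi(s):=\alpha s^3+\beta s^4+\gamma s^5$ and $\epsilon:=2.5\cdot10^{-5}$.

\begin{lemma}\label{lem:geometric}
For fixed $s_0\in[0,\frac17]$, the supremum of $\sum_{i=1}^Ng(s_i,s_{i-1})$ over $s_0>\dots>s_N=0$ lies between $\Phi(s_0)$ and $\Phi(s_0)+\epsilon s_0^5$.
\end{lemma}

\begin{proof}
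We may assume $s_0>0$. Comparing powers of $s$ gives
\begin{equation}\label{eq:telescope}
 \Phi(s)-\Phi(rs)-g(rs,s)=s^3(1-r)\big(h_0(r)+sh_1(r)+s^2h_2(r)\big).
\end{equation}
This vanishes at $r=r_*$. Taking $s_i=r_*^is_0$ for $i<N$ and letting $N\to\infty$ proves the lower bound.

Let $r\in[0,1]$, $s\in[0,\frac17]$ and $\delta:=|r-r_*|$. On $[0,1]$ we have $h_1''(r)=\beta(2+6r)-4-\frac37(1-r)\ge-7$ and $h_2''\ge0$. Also $|h_1'(r_*)+sh_2'(r_*)|\le0.008$. By Taylor's theorem,
\[
 h_0+sh_1+s^2h_2\ge\Big(\tfrac2{\sqrt3}-\tfrac72s\Big)\delta^2-0.008s\delta
 \ge0.65\delta^2-0.008s\delta\ge-\epsilon s^2 .
\]
Since $1-r\le1-r^5$, \eqref{eq:telescope} yields $g(u,s)\le\Phi(s)-\Phi(u)+\epsilon(s^5-u^5)$ for $0\le u\le s\le\frac17$. Summing along the sequence proves the upper bound.
\end{proof}

\section{Two key propositions on even trees}\label{sec:key}

Let $c_k(T)$ be the number of copies of $E_k$ in $T$. Write $c(T):=(c_k(T))_{k\ge1}$ and $c_k(n):=c_k(E_n)$. We allow an empty tree $E_0$, with $c(E_0)=0$ and $(T,E_0)=T$. For real sequences $u$ and $v$, define a sequence $X(u,v)$ by
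\[
 X_1(u,v):=0,\qquad X_k(u,v):=\sum_{j+l=k,\ |j-l|\le1}u_jv_l\quad(k\ge2).
\]
The map $X$ is symmetric and bilinear, and
\begin{equation}\label{eq:rec}
 c\big((S,T)\big)=c(S)+c(T)+X\big(c(S),c(T)\big).
\end{equation}
For $k\le3$ there is only one binary tree with $k$ leaves, so $c_k(T)=\binom{|T|}k$.

By induction, $E_n$ arises from $E_{n+1}$ by deleting a suitable leaf. Hence $c_k(n)$ is non-decreasing in $n$, and it is positive exactly when $n\ge k$. Set
\[
 \rho_k(n):=\frac{c_k(n)}{c_k(n+1)}\qquad(1\le k\le n+1).
\]
We will need $\rho_k(n)$ to decrease in $k$, and the induction requires a margin. Put $L_k:=(5k+2)2^{-k}$ and
\[
 \eta_k:=\tfrac9{16}\quad(k\le5),\qquad\eta_k:=\eta_{\lfloor k/2\rfloor}-L_k\quad(k\ge6).
\]
Repeated halving of any $k\ge6$ meets $\{6,\dots,11\}$ exactly once, and there $L_k\le\frac12$. Since $\sum_{k\ge12}L_k=67/2048<1/16$, every $\eta_k$ is positive. For $n\ge1$, consider the statements
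\begin{align*}
 (\mathrm M_n)&\qquad c_k(T)\le c_k(n)\quad\text{whenever $|T|=n$ and $k\ge1$};\\
 (\mathrm R_n)&\qquad\rho_{k+1}(n)\le(1-\eta_k/n)\,\rho_k(n)\quad\text{for }1\le k\le n.
\end{align*}

\begin{proposition}\label{prop:exchange}
If $(\mathrm M_i)$ holds for $i\le n$ and $(\mathrm R_i)$ holds for $i<n$, then $(\mathrm M_{n+1})$ holds.
\end{proposition}

\begin{proposition}\label{prop:ratio}
If $(\mathrm M_i)$ holds for $i\le n+1$ and $(\mathrm R_i)$ holds for $i<n$, then $(\mathrm R_n)$ holds.
\end{proposition}

The second proposition relies on two consequences of maximality.

\begin{lemma}\label{lem:mass}
Assume $(\mathrm M_N)$. Then
\begin{enumerate}
 \item[(i)] $\rho_k(N)\ge1-k/(N+1)$ for $k\le N+1$, with equality if $k\le3$;
 \item[(ii)] $c_k(\lceil N/2\rceil)+c_k(\lfloor N/2\rfloor)\le2^{1-k}c_k(N)$ for all $k\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A copy of $E_k$ in $E_{N+1}$ survives $N+1-k$ of the $N+1$ possible leaf deletions. Each deletion leaves at most $c_k(N)$ copies. The equality case follows from $c_k(N)=\binom Nk$.

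(ii) We double the weight of a leaf by replacing it with two sibling leaves. If $N=2a$, double every leaf of $E_a$. The resulting tree has $N$ leaves and at least $2^kc_k(a)$ copies. If $N=2a+1$, double every leaf of $E_{a+1}$ except one whose deletion gives $E_a$. The resulting tree has $N$ leaves and at least
\[
 2^kc_k(a)+2^{k-1}\big(c_k(a+1)-c_k(a)\big)=2^{k-1}\big(c_k(a+1)+c_k(a)\big)
\]
copies. In both cases apply $(\mathrm M_N)$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:exchange}}

First, for $0\le n_2\le n_1\le n$ and $1\le i\le j$,
\begin{equation}\label{eq:TP}
 c_j(n_1)c_i(n_2)-c_j(n_2)c_i(n_1)\ge0 .
\end{equation}
This is clear if $j>n_2$. Otherwise it follows by multiplying the inequalities $\rho_j(N)\le\rho_i(N)$ over $n_2\le N<n_1$.

Let $T$ have $n+1$ leaves and branches of sizes $a\ge b\ge1$. By \eqref{eq:rec}, $(\mathrm M_a)$ and $(\mathrm M_b)$, replacing the branches with $E_a$ and $E_b$ decreases no $c_k$. So we may assume $T=((P,Q),(R,S))$, where
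\[
 P=E_{\lceil a/2\rceil},\quad Q=E_{\lfloor a/2\rfloor},\quad R=E_{\lceil b/2\rceil},\quad S=E_{\lfloor b/2\rfloor}.
\]
Exchange $P$ and $R$ to obtain $T':=((R,Q),(P,S))$. The two branches of $T'$ are non-empty and differ in size by at most one. Replacing them with even trees gives $c_k(T')\le c_k(n+1)$. It therefore suffices to show $c_k(T)\le c_k(T')$, and we may assume $k\ge4$.

From here on, $P,Q,R,S$ also denote the sequences $c(P),c(Q),c(R),c(S)$. Apply \eqref{eq:rec} twice, and sort the terms of $c_k(T)$ by their degree in these sequences.

\textbf{Degrees one and two}. These terms are $P_k+Q_k+R_k+S_k$ and the sum of $X_k$ over all six pairs. The exchange leaves them unchanged.

\textbf{Degree three}. These terms are the sum, over $j+l=k$ with $|j-l|\le1$, of
\[
 (P_j+Q_j)X_l(R,S)+(R_j+S_j)X_l(P,Q).
\]
The exchange increases this expression by
\[
 X_l\big(P_jR-R_jP,\ Q-S\big)+X_l\big(P-R,\ Q_jS-S_jQ\big).
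\]
The form $X_l$ involves only coordinates $i\le\lceil l/2\rceil\le j$. We have $|P|\ge|R|$ and $|Q|\ge|S|$. So in these coordinates all four arguments are non-negative, by \eqref{eq:TP} and the monotonicity of $c_i(\cdot)$.

\textbf{Degree four}. This term is $X_k(X(P,Q),X(R,S))$. For $k=4i$ it equals $P_iQ_iR_iS_i$. For $k=4i+1$ it is the sum of the four products in which one index is $i+1$ and the others are $i$. For $k=4i+3$ the same holds with $i$ and $i+1$ interchanged. In these three cases it is symmetric in $P,Q,R,S$. For $k=4i+2$ it equals
\[
 (P_iQ_{i+1}+P_{i+1}Q_i)(R_iS_{i+1}+R_{i+1}S_i),
\]
and the exchange increases it by
\[
 (P_{i+1}R_i-P_iR_{i+1})(Q_{i+1}S_i-Q_iS_{i+1}),
\]
which is non-negative by \eqref{eq:TP}.\qed

\subsection{Proof of Proposition \ref{prop:ratio}}

Abbreviate $\rho_k:=\rho_k(n)$. For $k\le2$ we have $\rho_{k+1}/\rho_k=1-1/(n+1-k)\le1-1/n$. For $k=n$ we have $\rho_{k+1}=0$. So assume $3\le k<n$.

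Put $a:=\lfloor n/2\rfloor\ge2$, $m:=a+1$ and $b:=\lceil n/2\rceil\in\{a,m\}$. Then
\[
 E_n=(E_a,E_b),\qquad E_{n+1}=(E_m,E_b),\qquad n<2m\le n+2 .
\]
Let $r_i:=\rho_i(a)$ for $1\le i\le m$. By $(\mathrm R_a)$ this sequence is non-increasing. By Lemma \ref{lem:mass}(i), $r_i\ge1-i/m$, with equality for $i\le3$.

For $N\in\{n,n+1\}$ write $c_l(N)=c_l^\times(N)+c_l^\circ(N)$, where $c_l^\times(N)$ counts the copies that meet both branches of $E_N$. By Lemma \ref{lem:mass}(ii),
\begin{equation}\label{eq:inner}
 c_l^\circ(N)\le2^{1-l}c_l(N).
\end{equation}

\textbf{Copies meeting both branches}. For $2\le l\le n$ let $\xi_l:=c_l^\times(n)/c_l^\times(n+1)\in(0,1]$. Then \eqref{eq:rec} gives
\begin{equation}\label{eq:xi}
 \xi_{2j}=r_j,\qquad
 \xi_{2j+1}=\begin{cases}(r_j+r_{j+1})/2&\text{if $n$ is odd},\\ 2r_jr_{j+1}/(r_j+r_{j+1})&\text{if $n$ is even}.\end{cases}
\end{equation}
Let $j:=\lfloor k/2\rfloor\le a$. The harmonic mean is at most the arithmetic mean. So for either parity of $k$, using $(\mathrm R_a)$,
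\begin{equation}\label{eq:xiratio}
 \frac{\xi_{k+1}}{\xi_k}\le\frac12\Big(1+\frac{r_{j+1}}{r_j}\Big)\le1-\frac{\eta_j}{2a}\le1-\frac{\eta_j}n .
\end{equation}

\textbf{Copies inside one branch}. If $l>m$ there are none, and $\rho_l=\xi_l$. If $2\le l\le m$, then
\begin{equation}\label{eq:mix}
 \rho_l=(1-w_l)\xi_l+w_l\omega_l,
\end{equation}
where $w_l:=c_l^\circ(n+1)/c_l(n+1)\le2^{1-l}$ and
\[
 \omega_l:=\frac{c_l(a)+c_l(b)}{c_l(m)+c_l(b)}\in\Big[r_l,\ \frac{1+r_l}2\Big].
\]

\textbf{The case $k\in\{3,4,5\}$}. Let $l:=k+1$. By \eqref{eq:xi} and the exact values of $r_2$ and $r_3$, we have $\xi_l\le1-l/(2m)$. By Lemma \ref{lem:mass}(i), $\rho_k\ge(n+1-k)/(n+1)$.

If $l>m$, then $\rho_l\le(n+1-k)/(n+2)$. Since $n\ge4$,
\[
 \frac{\rho_{k+1}}{\rho_k}\le1-\frac1{n+2}\le1-\frac2{3n}.
\]
If $l\le m$, then $n\ge2k\ge6$. We have $\omega_l\le(1+r_3)/2=1-3/(2m)$ and $(l-3)w_l\le1/8$. So \eqref{eq:mix} gives
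\[
 \rho_l\le1-\frac{l-1/8}{2m}\le\frac{n+1-k+1/8}{n+2},
\]
and therefore
\[
 \frac{\rho_{k+1}}{\rho_k}\le1-\frac1{n+2}\Big(1-\frac{n+1}{8(n+1-k)}\Big)\le1-\frac3{4(n+2)}\le1-\frac9{16n}.
\]
In both situations the required inequality holds.

\textbf{The case $k\ge6$}. If $k\le m$, then \eqref{eq:mix} and $\xi_k\le1$ give $\rho_k\ge\xi_k(1-w_k(1-\omega_k))$, where $1-\omega_k\le k/m\le2k/n$. Thus, whether or not $k\le m$,
\begin{equation}\label{eq:lower}
 \frac{\rho_k}{\xi_k}\ge1-\frac{4k\,2^{-k}}n .
\end{equation}
Again let $l:=k+1$. By \eqref{eq:xi}, $1-\xi_l\le1-r_{\lceil l/2\rceil}\le(k+2)/n$. Using $c_l^\circ(n+1)\ge c_l^\circ(n)$ and then \eqref{eq:inner},
\begin{equation}\label{eq:upper}
 \frac{\xi_l}{\rho_l}=\frac{c_l^\times(n)+\xi_l\,c_l^\circ(n+1)}{c_l(n)}
 \ge1-(1-\xi_l)\frac{c_l^\circ(n)}{c_l(n)}\ge1-\frac{(k+2)2^{-k}}n .
\end{equation}
The product of the right-hand sides of \eqref{eq:lower} and \eqref{eq:upper} is at least $1-L_k/n$. Together with \eqref{eq:xiratio}, this gives
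\[
 \frac{\rho_{k+1}}{\rho_k}\le\frac{1-\eta_j/n}{1-L_k/n}\le1-\frac{\eta_j-L_k}n=1-\frac{\eta_k}n,
\]
where the second inequality holds because $0\le L_k\le\eta_j$.\qed

\section{Proofs of theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:double}]
Propositions \ref{prop:IP} and \ref{prop:double} give $I(D_{a,b})\le\lambda M$. For the converse, fix $x\in(0,1)$ and join two segments of length one at the root. Place length measure on the last $x$ units of the first and the last $1-x$ units of the second. This is an IP tree $\T$, and the samples on either segment a.s.\ form a caterpillar. Hence
\[
 t(D_{a,b},\T)=\lambda\big(x^a(1-x)^b+x^b(1-x)^a\big),
\]
and Proposition \ref{prop:IP} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:irrational}]
(i) Put $u:=x(1-x)\in[0,\frac14]$. By Theorem \ref{thm:double}, $I(D_{2,6})$ is the maximum of $28u^2(1-4u+2u^2)$. The derivative is $56u(1-6u+4u^2)$, so the maximum occurs at $u=(3-\sqrt5)/4$. Its value is
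\[
 28\cdot\frac{7-3\sqrt5}8\cdot\frac{\sqrt5-1}4=\frac74(5\sqrt5-11).
\]

(ii) Here $a=2$, $b=p+2$ and $k=p+4$. Since $\lambda$ is rational, it suffices to treat $M$. With $r=e^{2\theta}$, the function in \eqref{eq:M} becomes $2^{1-k}\cosh(p\theta)/\cosh^k\theta$. As $p^2>k$, it has a strict local minimum at $\theta=0$. So $M$ is attained at some positive $r\ne1$, and differentiation gives
\[
 (2+br^p)(1+r)=kr(1+r^p).
\]
Put $z:=1+r$ and $Q(Z):=(1+(Z-1)^p)/Z\in\BZ[Z]$. Then $1+r^p=zQ(z)$, and the equation becomes
\begin{equation}\label{eq:critical}
 (k-2z)Q(z)=p .
\end{equation}
Since $Q(2)=1$, we can write $(k-2Z)Q(Z)-p=(2-Z)P(Z)$, where $P\in\BZ[Z]$ has degree $p-1$. As $z\ne2$, we have $P(z)=0$.

Now $Q(Z)\equiv Z^{p-1}\pmod p$ and $Q(0)=p$. It follows that $P(Z)\equiv2Z^{p-1}\pmod p$ and $2P(0)=p(p+3)$, so $P$ is an Eisenstein polynomial at $p$. Let $\nu$ extend the $p$-adic valuation to $\mathbb Q(z)$, with $\nu(p)=1$. Then $\nu(z)=1/(p-1)$, and so $\nu(r)=\nu(k-2z)=0$. By \eqref{eq:critical},
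\[
 M=\frac{r^2Q(z)}{z^{k-1}}=\frac{pr^2}{(k-2z)z^{p+3}},\qquad\text{so}\qquad
 \nu(M)=1-\frac{p+3}{p-1}=-\frac4{p-1}.
\]
The restriction of $\nu$ to $\mathbb Q(M)$ therefore has ramification index at least $(p-1)/4$. This index is at most $[\mathbb Q(M):\mathbb Q]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A5}]
Formula \eqref{eq:A5} is Proposition \ref{prop:beads} written out. Let $\Pi:=30(W+\Phi)$. By Lemma \ref{lem:geometric},
\[
 0\le I(A_5)-\max_{[0,1/7]}\Pi\le30\epsilon\,7^{-5}<4.5\cdot10^{-8}.
\]
Explicitly,
\[
 \Pi(s)=\tfrac{13}{56}+\tfrac{25}{56}s-\tfrac{115}{28}s^2+\pi_3s^3+\pi_4s^4+\pi_5s^5,
\]
with $\pi_3=11.9624447\ldots$, $\pi_4=-13.903557\ldots$ and $\pi_5=5.611434\ldots$. On $[0,\frac17]$ we have $\Pi'''>0$, and $\Pi''(\frac17)=-1.03\ldots$, so $\Pi''\le-1$ there. At $\sigma:=0.0776$,
\[
 \Pi(\sigma)=0.247155024\ldots,\qquad\Pi'(\sigma)=0.000134\ldots.
\]
Hence $\Pi(\sigma)\le\max_{[0,1/7]}\Pi\le\Pi(\sigma)+\Pi'(\sigma)^2/2<0.247155035$, and the stated bounds follow.
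\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:even}]
The statement $(\mathrm M_1)$ is trivial. Applying Propositions \ref{prop:exchange} and \ref{prop:ratio} in turn gives $(\mathrm M_2)$, $(\mathrm R_1)$, $(\mathrm M_3)$, $(\mathrm R_2)$, and so on. Thus $(\mathrm M_n)$ holds for every $n$.
\end{proof}

\section{Complements}\label{sec:comp}

\subsection{The shape of the extremal trees}

No finite string of beads attains the supremum in \eqref{eq:A5}. The choice $N=0$ gives only $13/56$. If $N\ge1$, the bead at the root has mass $s=s_{N-1}\in(0,\frac17]$ and contributes $g(0,s)\le s^4/14<\Phi(s)$. By Lemma \ref{lem:geometric}, it is better to break this bead into a geometric string. The lower bound in Theorem \ref{thm:A5} comes from infinitely many complete binary beads that accumulate at the root, with successive masses in the ratio $(\sqrt3-1)/2$. Optimizers with infinitely many layers also occur in the packing of layered permutations \cite{Price}.

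The maximizer in Theorem \ref{thm:even} need not be unique. For example, $E_{10}$ and $(E_6,E_4)$ each contain nine copies of $E_8$.

\subsection{Directions for further study}

(1) Is there a binary tree with transcendental inducibility? The tree $A_5$ is a natural candidate.\medskip

(2) Find the least number of leaves of a binary tree with irrational inducibility. By \cite{CSW} and Theorem \ref{thm:irrational}, it lies between five and eight.\medskip

(3) Extend Theorem \ref{thm:even} to the $d$-ary even trees of \cite{DWfurther}. The exchange in Proposition \ref{prop:exchange} would have to be replaced by a rearrangement of $d^2$ subtrees.

\end{document}
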